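\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}{\mathbf}
\newcommand{\bu}{\mb{u}}
\newcommand{\m}{\mb{m}}
\newcommand{\e}{\mb{e}}
\newcommand{\bS}{\mb{S}}
\newcommand{\I}{\mb{I}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intco}{int\,conv}

\title[Steady flows beyond the critical Mach number]{Steady Admissible Euler Flows Past an Obstacle Beyond the Critical Mach Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the steady full Euler system outside a bounded obstacle, with the slip condition on the obstacle and a prescribed uniform stream at infinity. In the plane we construct infinitely many bounded admissible weak solutions for every obstacle and every subsonic stream, in particular beyond the critical Mach number at which the classical existence theory stops. These solutions have constant entropy, stay away from vacuum, and are smooth and irrotational outside a bounded set. In three or more dimensions we obtain admissible solutions for every Mach number; they have finitely many states and equal the stream outside a ball. The latter construction adapts the finite constraint sets of Luo, Xie and Xin. The main new ingredient is a planar stationary convex integration scheme which preserves the energy equation.
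\end{abstract}

\maketitle

\section{Introduction}

Place a body in a uniform stream of ideal gas, and ask for a steady flow which slips along the body and approaches the stream at infinity. This is one of the oldest boundary value problems of gas dynamics \cite{CF,Bers58}, and it is well understood only for slow streams. Each obstacle has a critical Mach number, in general smaller than one. Below it there is a uniformly subsonic irrotational flow, and the flow approaches sonic speed somewhere as the critical value is reached. This is due to Shiffman \cite{Shiffman} and Bers \cite{Bers54} in the plane, and to Finn and Gilbarg \cite{FG} and Dong and Ou \cite{DO} in space. Weak solutions at the critical value were obtained by compensated compactness in \cite{CDSW,HWW,CHW}. Subsonic flows with vorticity were constructed in \cite{CDXX}.

Much less is known beyond the critical value. Morawetz showed that smooth transonic potential flows do not persist under perturbations of the profile \cite{Mor56}, and proposed to look for weak solutions \cite{Mor85}. For potential flow, her program has been carried out under additional hypotheses on the approximate solutions or on the flow regime; see \cite{CSW,CGS}. To our knowledge there is no existence theorem beyond the critical Mach number for a general obstacle, either for potential flow or for the Euler system.

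Convex integration, brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{dLSz1,dLSz2}, is insensitive to the type of the equations. Stationary solutions were constructed in this way by Choffrut and Sz\'ekelyhidi \cite{ChSz} and in \cite{EPP} for incompressible fluids, and by Huang \cite{Huang} for compressible fluids. These works do not treat the exterior problem for the full system, in which energy has to be conserved locally. For the Cauchy problem, Luo, Xie and Xin \cite{LXX} produced admissible solutions with finitely many states. In their construction the energy flux is a constant multiple of the momentum on each of several regions, and no mass crosses from one region to another. We give a solution of the exterior problem in the class of bounded admissible solutions, and our plane flows have a similar structure.

The steady Euler system for a polytropic gas with exponent $\gamma>1$ reads
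\begin{equation}\label{eq:Euler}
\nabla\cdot\m=0,\qquad \nabla\cdot\bS=0,\qquad \nabla\cdot\mb f=0,\qquad \nabla\cdot\mb g\ge0 .
\end{equation}
Here the fluxes of mass, momentum, energy and entropy are
\begin{equation}\label{eq:fluxes}
\m=\rho\bu,\quad \bS=\rho\bu\otimes\bu+p\I,\quad
\mb f=\Big(\frac{\rho|\bu|^2}{2}+\frac{\gamma p}{\gamma-1}\Big)\bu,\quad \mb g=\rho s\bu,
\end{equation}
where $\rho$, $\bu$, $p$ are the density, velocity and pressure, and $s=\ln(p\rho^{-\gamma})$. The \emph{free stream} is a constant state $U_\infty=(\rho_\infty,q_\infty\e_1,p_\infty)$ with $\rho_\infty,q_\infty,p_\infty>0$. We write $s_\infty$ for its entropy, $c_\infty=(\gamma p_\infty/\rho_\infty)^{1/2}$ for its sound speed, and $M_\infty=q_\infty/c_\infty$. An \emph{obstacle} $\mcO$ is the closure of a bounded open subset of $\R^n$ with smooth boundary, and $\Omega=\R^n\setminus\mcO$.

\begin{Definition}[Admissible flows]\label{def:flow}
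A triple $U=(\rho,\bu,p)\in L^\infty(\Omega)$, with $\rho$ and $p$ bounded below by positive constants, is an admissible flow past $\mcO$ with free stream $U_\infty$ if the following hold.
\begin{enumerate}
\item For every nonnegative $\varphi\in C_c^\infty(\R^n)$,
\[
\int_\Omega\m\cdot\nabla\varphi\,dx=\int_\Omega\mb f\cdot\nabla\varphi\,dx=0,\qquad \int_\Omega\mb g\cdot\nabla\varphi\,dx\le0 .
\]
\item For every $\phi\in C_c^\infty(\R^n;\R^n)$ tangent to $\partial\mcO$, $\int_\Omega\bS:\nabla\phi\,dx=0$.
\item $\|U-U_\infty\|_{L^\infty(|x|>R)}\to0$ as $R\to\infty$.
\end{enumerate}
\end{Definition}

The test functions need not vanish on $\partial\mcO$, so (1) and (2) include the slip condition. Our main result concerns plane flows.

\begin{Theorem}\label{Thm:plane}
Let $n=2$ and $M_\infty<1$. For every obstacle $\mcO$ and every $\eps>0$ there are infinitely many admissible flows past $\mcO$ with free stream $U_\infty$ such that
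\begin{enumerate}
\item $s\equiv s_\infty$ and $|p-p_\infty|<\eps$;
\item at almost every point, either $\bu=0$ or $\big||\bu|-q_\infty\big|<\eps$;
\item outside a bounded set the flow is smooth and irrotational.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For small $\eps$ these flows are uniformly subsonic. Thus there is no critical Mach number below one for subsonic admissible flows. Since $s$ is constant, $\nabla\cdot(\rho F(s)\bu)=0$ for every function $F$. The flows also solve the isentropic Euler system with the local energy equality.
\end{Remark}

\begin{Remark}
The difficulty lies in condition (3) of Definition \ref{def:flow}. Without it one could put the obstacle in an infinite strip of gas at rest, bounded by two vortex sheets. In our flows the obstacle is also surrounded by gas at rest, but this gas occupies a bounded region, which is held in equilibrium by a bounded zone of irregular motion.
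\end{Remark}

In higher dimensions the Mach number is unrestricted.

\begin{Theorem}\label{Thm:space}
Let $n\ge3$. For every obstacle $\mcO$ and every free stream $U_\infty$ there are infinitely many admissible flows past $\mcO$ which take finitely many values, equal $U_\infty$ outside a ball, and satisfy $\nabla\cdot\mb g=0$. If $M_\infty<1$, they can be chosen with $s\equiv s_\infty$.
\end{Theorem}

The flows in Theorem \ref{Thm:space} are restrictions of weak solutions on all of $\R^n$. For such flows the last assertion is sharp: when $M_\infty\ge1$ the entropy must drop below $s_\infty$ somewhere.

\begin{Theorem}\label{Thm:rigid}
Let $n\ge2$ and $M_\infty\ge1$. Suppose that $U\in L^\infty(\R^n)$, with $\rho,p>0$, satisfies $\nabla\cdot\m=0$ and $\nabla\cdot\bS=0$ in $\R^n$ and equals $U_\infty$ outside a ball. If $s\ge s_\infty$ a.e., then $U=U_\infty$ a.e.
\end{Theorem}

\begin{Remark}
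Theorems \ref{Thm:plane} and \ref{Thm:space} settle existence in the class of Definition \ref{def:flow}, and show that this class is too large for uniqueness. The flows produce no entropy and exert no net force on the body, and we do not claim that they are the ones seen in experiments. They are rotational and discontinuous in a bounded region. Morawetz's problem for irrotational flows and the existence of piecewise smooth flows are not settled here, and we do not treat plane flows with $M_\infty\ge1$.
\end{Remark}

Let us describe the proofs. We regard \eqref{eq:Euler} as a differential inclusion for divergence-free fields. When $n\ge3$, any two states of equal pressure can be joined by a contact discontinuity. The energy flux can then be carried as an independent unknown, as was done for time-dependent flows in \cite{GK,Mar}, and the finite constraint sets of \cite{LXX} apply.

This fails in the plane. A contact discontinuity requires parallel velocities, and by the div-curl lemma the relation $\m\parallel\mb f$ survives weak limits. We therefore use only states with $\mb f=B\m$ for one constant $B$. These are the moving states with Bernoulli constant $B$ and, crucially, all states at rest. A forward state, the reversed state and the state at rest with the same pressure span a triangle of compatible states. We prove that the interiors of these triangles lie in an open subset of the five-dimensional space of pairs $(\m,\bS)$ on which convex integration works. The openness argument is in the spirit of the nondegenerate configurations of M\"uller and \v Sver\'ak \cite{MS}. It follows that a zone with zero mean mass flux can carry any stress field close to $p_\infty\I$, as a solid would. We take for this zone a thin lens, past which there is a subsonic potential flow, and enlarge the lens until its centre contains the obstacle.

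Section \ref{sec:sub} introduces the constraint sets and their relaxations. Localized plane waves are built in Section \ref{sec:waves} and iterated in Section \ref{sec:ci}. The three theorems are proved in Section \ref{sec:main}.

\subsection*{Notations}
We write $\mathbb S^{n\times n}$ for the symmetric matrices, ordered as quadratic forms, and $\mcZ_l=\R^{l\times n}\times\mathbb S^{n\times n}$. For $z=(\mb V,\bS)\in\mcZ_l$ and $\nu\in\R^n$ we put $z\nu=(\mb V\nu,\bS\nu)$. Divergences are taken row by row, in the sense of distributions. The open unit cube is $Q$. The closed segment from $z_1$ to $z_2$ is $[z_1,z_2]$, and $\intco K$ is the interior of the convex hull of $K$. In the plane, $\e^\perp$ is the rotation of $\e$ by a right angle. The density on the isentrope $s=s_\infty$ is
\[
\varrho(p)=\rho_\infty(p/p_\infty)^{1/\gamma}.
\]

\section{Subsolutions}\label{sec:sub}

The wave cone of the equation $\nabla\cdot z=0$ is
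\[
\Lambda=\{z\in\mcZ_l:\ z\nu=0\text{ for some unit vector }\nu\}.
\]
We call $[z_1,z_2]$ a \emph{wave segment} if $z_2-z_1\in\Lambda$.

\begin{Definition}
Let $\mcU\subset\mcZ_l$ and $D\subset\R^n$ be bounded open sets. A field $\bar z\in L^\infty(\R^n;\mcZ_l)$ is a subsolution in $D$ relative to $\mcU$ if $\nabla\cdot\bar z=0$ in $\R^n$ and the restriction of $\bar z$ to $D$ is continuous with values in $\mcU$.
\end{Definition}

\subsection{Constraint sets for $n\ge3$}
With the notation \eqref{eq:fluxes}, set
\[
z(\rho,\bu,p)=(\m,\mb f,\mb g,\bS)\in\mcZ_3,\qquad z'(\rho,\bu,p)=(\m,\mb f,\bS)\in\mcZ_2 ,
\]
and for fixed $p>0$ let
\[
K_p=\{z(\rho,\bu,p):\rho>0,\ \bu\in\R^n\},\qquad K_p'=\{z'(\varrho(p),\bu,p):\bu\in\R^n\}.
\]

\begin{Lemma}\label{Lem:hull}
Let $n\ge3$. The difference of two points of $K_p$, or of $K_p'$, belongs to $\Lambda$. Moreover,
\begin{align*}
\intco K_p&\supset\{(\m,\mb f,\mb g,\bS):\ \bS>p\I\},\\
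\intco K_p'&\supset\{(\m,\mb f,\bS):\ \bS>p\I+\m\otimes\m/\varrho(p)\}.
\end{align*}
\end{Lemma}

\begin{proof}
Given two states, choose a unit vector $\nu$ orthogonal to both velocities. Then $z\nu=(0,p\nu)$ for both, which proves the first claim.

The sets on the right are open, and a convex set has the same interior as its closure. So it suffices to show that each affine inequality valid on $K_p$, or on $K_p'$, holds on the corresponding set. Suppose that
\[
\mb a\cdot\m+\mb b\cdot\mb f+\mb d\cdot\mb g+\mb A:(\bS-p\I)\le C\quad\text{on }K_p,
\]
with $\mb A$ symmetric. Taking $\bu=0$ gives $C\ge0$. Fix $\rho$, take $\bu=t\mb b$ and let $t\to\infty$. The cubic term shows that $\mb b=0$. Next fix $\bu$, divide by $\rho$ and let $\rho\to\infty$, so that $s\to-\infty$. The choice $\bu=-\mb d$ shows that $\mb d=0$, and then $\mb a\cdot\bu+\bu\cdot\mb A\bu\le0$ for all $\bu$. Hence $\mb a=0$ and $\mb A\le0$, and the inequality holds whenever $\bS\ge p\I$.

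For $K_p'$ there is no term $\mb d\cdot\mb g$, and $\mb b=0$ as before. Thus $\mb a\cdot\m+\mb A:\m\otimes\m/\varrho(p)\le C$ for all $\m$. This forces $\mb A\le0$, and the inequality holds whenever $\bS-p\I\ge\m\otimes\m/\varrho(p)$.
\end{proof}

\subsection{The constraint set in the plane}\label{subsec:plane}
Let $n=2$ and $z=(\m,\bS)\in\mcZ_1$. Define
\[
h(p)=\frac{\gamma p}{(\gamma-1)\varrho(p)},\qquad B=\frac{q_\infty^2}{2}+h(p_\infty),
\]
so that $h'=1/\varrho$. For $p$ near $p_\infty$ put
\[
q(p)=\sqrt{2B-2h(p)},\qquad j(p)=\varrho(p)q(p),\qquad k(p)=\varrho(p)q(p)^2 .
\]
Fix an interval $J=(p_-,p_+)$ containing $p_\infty$, with $p_->0$, so short that $q$ is defined and positive on $\bar J$ and
\begin{equation}\label{eq:J}
p_+-p_-<\min_{\bar J}k .
\end{equation}
Let $\bar q=\max_{\bar J}q$. The moving states and the states at rest are
\[
Z(p,\e)=\big(j(p)\e,\ p\I+k(p)\,\e\otimes\e\big),\qquad Z_0(p)=(0,p\I),
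\]
and the constraint set is the compact set
\begin{equation}\label{eq:K}
K=\{Z(p,\e),\ Z_0(p):\ p\in\bar J,\ \e\in S^1\}.
\end{equation}

\begin{Lemma}\label{Lem:reconstruct}
Let $z=(\m,\bS)\in L^\infty(\R^2;K)$ be divergence-free. Let $p$ be the smaller eigenvalue of $\bS$, and set $\rho=\varrho(p)$, $\bu=\m/\rho$. Then $(\rho,\bu,p)$ solves \eqref{eq:Euler} in $\R^2$ with $s\equiv s_\infty$ and $\nabla\cdot\mb g=0$. Moreover $p\in\bar J$ and $|\bu|\in\{0,q(p)\}$ a.e.
\end{Lemma}

\begin{proof}
For both kinds of state, $\bS=\rho\bu\otimes\bu+p\I$. The energy flux is $\mb f=(|\bu|^2/2+h(p))\m$. It equals $B\m$ for a moving state by the definition of $q$, and for a state at rest because $\m=0$. Finally $\mb g=s_\infty\m$.
\end{proof}

We now construct the relaxed set. For $p\in J$ and $\e\in S^1$, the relative interior of the triangle with vertices $Z(p,\e)$, $Z(p,-\e)$, $Z_0(p)$ is
\[
T(p,\e)=\{(\mu\e,\ p\I+\kappa\,\e\otimes\e):\ q(p)|\mu|<\kappa<k(p)\}=T(p,-\e).
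\]
Define the \emph{core}
\[
\mcC=\bigcup_{p_*\in J}\Big\{(\m,\bS):\ p_*\I<\bS<p_+\I,\ \ |(\bS-p_*\I)^{-1}\m|<\frac1{2\bar q}\Big\}.
\]
It is bounded and open. It contains every $(0,\bS)$ with $p_-\I<\bS<p_+\I$, and in particular every $Z_0(p)$ with $p\in J$.

For $c\in\mcZ_1$ consider the map
\[
\Phi_c:J\times S^1\times S^1\to\R^3,\qquad \Phi_c(p,\e,\nu)=\big(c-Z(p,\e)\big)\nu .
\]
We say that $c$ is \emph{regularly joined} to $Z=Z(p,\e)$ if, for some $\nu$, the map $\Phi_c$ vanishes at $(p,\e,\nu)$ and has invertible differential there. In that case $c-Z\in\Lambda$, and we call
\[
\{Z+t(c-Z):0<t<1\}
\]
an \emph{arm from $c$}.

Let $\mcU_0=\mcC$. Let $\mcU_{i+1}$ be the union of $\mcU_i$, all wave segments with both endpoints in $\mcU_i$, and all arms from points of $\mcU_i$. Set
\begin{equation}\label{eq:U}
\mcU=\bigcup_{i\ge0}\mcU_i .
\end{equation}
Then $\mcU$ contains every wave segment with endpoints in $\mcU$ and every arm from a point of $\mcU$.

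\begin{Lemma}\label{Lem:open}
The set $\mcU$ is bounded and open.
\end{Lemma}

\begin{proof}
It lies in $\conv(K\cup\mcC)$, so it is bounded. Suppose that $\mcU_i$ is open. A wave segment with endpoints in $\mcU_i$ keeps this property under small translations, so its points are interior to $\mcU_{i+1}$.

Now let $z=Z+t(c-Z)$ with $0<t<1$, where $c\in\mcU_i$ is regularly joined to $Z=Z(p,\e)$ with normal $\nu$. At $(p,\e,\nu)$ the map $\Phi_z$ vanishes. Its derivatives in $p$ and $\e$ equal those of $\Phi_c$, and its derivative in $\nu$ is $t$ times that of $\Phi_c$. Hence $z$ is regularly joined to $Z$. By the implicit function theorem, each $\tilde z$ near $z$ is regularly joined to some $\tilde Z=Z(\tilde p,\tilde\e)$ near $Z$. The point $\tilde c=\tilde Z+t^{-1}(\tilde z-\tilde Z)$ is close to $c$, so it belongs to $\mcU_i$. By the same comparison of derivatives it is regularly joined to $\tilde Z$. Thus $\tilde z$ lies on an arm from $\tilde c$, and $\mcU_{i+1}$ is open.
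\end{proof}

\begin{Lemma}\label{Lem:triangle}
Let $p\in J$ and $z\in T(p,\e)$. There are $c_0,c_1\in T(p,\e)$, with $c_0$ arbitrarily close to $Z_0(p)$, such that $c_1$ lies on an arm from $c_0$ and $z$ lies on an arm from $c_1$. Consequently $T(p,\e)\subset\mcU$.
\end{Lemma}

\begin{proof}
We first show that every $c=(\mu\e,p\I+\kappa\e\otimes\e)\in T(p,\e)$ is regularly joined to $Z(p,\e)$. Take $\nu=\e^\perp$, so that $\Phi_c(p,\e,\nu)=0$. Record a value of $\Phi_c$ by its scalar part and the components of its vector part along $\nu$ and $\e$. The derivatives of $\Phi_c$ for the variations $\dot p=1$, $\dot\e=\nu$ and $\dot\nu=\e$ are, respectively,
\[
(0,-1,0),\qquad(-j,0,-k),\qquad(\mu-j,\,0,\,\kappa-k).
\]
Up to sign their determinant is $k\mu-j\kappa=j(q\mu-\kappa)$, which does not vanish on $T(p,\e)$. Replacing $\e$ by $-\e$, we see that $c$ is also regularly joined to $Z(p,-\e)$.

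Write $Z^\pm=Z(p,\pm\e)$ and $z=\alpha Z^++\beta Z^-+\tau Z_0(p)$, where the weights are positive and add up to one. For $0<\eta<\min(\alpha,\beta)$ put
\[
c_0=\frac{\eta Z^++\eta Z^-+\tau Z_0(p)}{\tau+2\eta},\qquad
c_1=\frac{(\beta-\eta)Z^-+(\tau+2\eta)c_0}{1-\alpha+\eta}.
\]
Both points lie in $T(p,\e)$, and $z=(\alpha-\eta)Z^++(1-\alpha+\eta)c_1$. As $\eta\to0$, $c_0$ tends to $Z_0(p)$, so $c_0\in\mcC$ for small $\eta$.
\end{proof}

The next lemma leads back from the core to the triangles.

\begin{Lemma}\label{Lem:core}
For each $z\in\mcC$ there are points $z_1,z_2,z_3$, each in some $T(p,\e)$ with $p\in J$, and a point $z_*$, such that $[z_2,z_3]$ is a wave segment containing $z_*$ and $[z_1,z_*]$ is a wave segment containing $z$.
\end{Lemma}

\begin{proof}
Write $z=\Xi(\bS)$, where
\[
\Xi(\bS')=\big((\bS'-p_*\I)\mb w,\ \bS'\big),\qquad p_*\in J,\quad p_*\I<\bS<p_+\I,\quad|\mb w|<\frac1{2\bar q}.
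\]
The map $\Xi$ is affine. For a unit vector $\mb t$,
\[
\Xi(\bS'+\mb t\otimes\mb t)-\Xi(\bS')=\big((\mb t\cdot\mb w)\mb t,\ \mb t\otimes\mb t\big),
\]
and this is annihilated by $\nu=\mb t^\perp$. So $\Xi$ maps segments with direction $\mb t\otimes\mb t$ to wave segments.

Let $\sigma\in J$ be the larger eigenvalue of $\bS$ and $\mb a$ a corresponding unit eigenvector. Put $\kappa=\sigma-p_*$. By \eqref{eq:J}, $0<\kappa<\min_{\bar J}k$. Choose $\e\in S^1$ with $\mb w=|\mb w|\e$, and define
\begin{align*}
\bS_1&=\sigma\I-\kappa\,\mb a^\perp\otimes\mb a^\perp=p_*\I+\kappa\,\mb a\otimes\mb a,\\
\bS_2&=\sigma\I-\kappa\,\e\otimes\e=p_*\I+\kappa\,\e^\perp\otimes\e^\perp,\\
\bS_3&=\sigma\I+\kappa\,\e\otimes\e .
\end{align*}
Then $\bS\in[\bS_1,\sigma\I]$ and $\sigma\I\in[\bS_2,\bS_3]$. Set $z_i=\Xi(\bS_i)$ and $z_*=\Xi(\sigma\I)$. The momenta of $z_1,z_2,z_3$ are $\kappa(\mb a\cdot\mb w)\mb a$, $0$ and $2\kappa|\mb w|\e$. Since $2\bar q|\mb w|<1$, we have $z_1\in T(p_*,\mb a)$, $z_2\in T(p_*,\e^\perp)$ and $z_3\in T(\sigma,\e)$.
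\end{proof}

\section{Localized Plane Waves}\label{sec:waves}

In this section $n\ge2$ and $l\ge1$ are arbitrary. The following is a stationary version of \cite[Lemma 6]{LXX}. We need the two end states to be attained exactly on open sets.

\begin{Lemma}\label{Lem:wave}
Let $[z_1,z_2]$ be a wave segment in $\mcZ_l$ and $z=\mu_1z_1+\mu_2z_2$, where $\mu_i>0$ and $\mu_1+\mu_2=1$. For each $\eps>0$ there are a divergence-free $w\in C_c^\infty(Q;\mcZ_l)$ and disjoint open sets $O_1,O_2\subset Q$ such that
\[
\dist(z+w,[z_1,z_2])<\eps\ \text{ in }Q,\qquad z+w=z_i\ \text{ in }O_i,\qquad|O_i|>\mu_i-\eps .
\]
\end{Lemma}

\begin{proof}
Let $\hat z=z_2-z_1=(\hat{\mb V},\hat\bS)$ and let $\nu$ be a unit vector with $\hat z\nu=0$. Define a homogeneous quadratic polynomial $\mathcal P=(\mathcal P_1,\mathcal P_2)$ with values in $\mcZ_l$ by
\begin{align*}
\mathcal P_1(\xi)&=(\xi\cdot\nu)^2\hat{\mb V}-(\xi\cdot\nu)(\hat{\mb V}\xi)\otimes\nu,\\
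\mathcal P_2(\xi)&=(\xi\cdot\nu)^2\hat\bS-(\xi\cdot\nu)(\nu\otimes\hat\bS\xi+\hat\bS\xi\otimes\nu)+(\xi\cdot\hat\bS\xi)\,\nu\otimes\nu .
\end{align*}
Then $\mathcal P(\xi)\xi=0$ for all $\xi$, and $\mathcal P(\nu)=\hat z$. Hence $\mathcal P(\nabla)\varphi$ is divergence-free for every smooth scalar function $\varphi$.

By mollifying a step function, choose a smooth $1$-periodic $\theta:\R\to[-\mu_2,\mu_1]$ of mean zero which equals $-\mu_2$ on an open interval of length greater than $\mu_1-\eps/2$, and $\mu_1$ on an open interval of length greater than $\mu_2-\eps/2$. Let $\Theta$ be periodic with $\Theta''=\theta$. Take $\chi\in C_c^\infty(Q;[0,1])$ equal to one on an open cube $Q'$ with $|Q'|>1-\eps/2$, and set
\[
w=\mathcal P(\nabla)\big[\lambda^{-2}\chi(x)\Theta(\lambda\nu\cdot x)\big]=\chi(x)\theta(\lambda\nu\cdot x)\hat z+O(\lambda^{-1}).
\]
The error term vanishes in $Q'$, and $z+\chi\theta\hat z\in[z_1,z_2]$. Let $O_1$ and $O_2$ be the subsets of $Q'$ where $\lambda\nu\cdot x$ lies, modulo one, in the first and the second interval. As $\lambda\to\infty$, their measures tend to $|Q'|$ times the lengths of the intervals. A large $\lambda$ gives the result.
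\end{proof}

\section{Convex Integration}\label{sec:ci}

Let $K\subset\mcZ_l$ be compact and let $\mcU\subset\mcZ_l$ be bounded and open. For $z\in\mcU$ define
\[
d(z)=\inf\int_Q\dist(z+w(x),K)\,dx,
\]
where the infimum is over all divergence-free $w\in C_c^\infty(Q;\mcZ_l)$ such that $z+w$ takes values in $\mcU$. The choice $w=0$ gives $d(z)\le\dist(z,K)$. The main goal of this section is the following statement.

\begin{Proposition}\label{Prop:ci}
Assume one of the following.
\begin{enumerate}
\item[(a)] $K$ is finite, all differences of points of $K$ lie in $\Lambda$, and $\mcU=\intco K$.
\item[(b)] $n=2$, and $K$ and $\mcU$ are given by \eqref{eq:K} and \eqref{eq:U}.
\end{enumerate}
Let $\bar z$ be a subsolution relative to $\mcU$ in a nonempty bounded open set $D$. Then there are infinitely many divergence-free $z\in L^\infty(\R^n;\mcZ_l)$ with $z=\bar z$ outside $D$ and $z\in K$ a.e. in $D$.
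\end{Proposition}

\begin{Lemma}\label{Lem:convex}
If $[z_1,z_2]\subset\mcU$ is a wave segment, then $d$ is convex on it.
\end{Lemma}

\begin{proof}
Let $C_0$ bound $\dist(\cdot,K)$ on $\mcU$. Since subsegments are wave segments, it suffices to estimate $d$ at $z=\mu_1z_1+\mu_2z_2$. Take $w$, $O_1$, $O_2$ from Lemma \ref{Lem:wave}, with $\eps$ so small that $z+w$ takes values in $\mcU$. Fill $O_i$, up to a set of small measure, with finitely many disjoint cubes, and place in each a rescaled copy of an almost optimal field for $d(z_i)$. This gives a divergence-free $w_i\in C_c^\infty(O_i;\mcZ_l)$ such that $z_i+w_i$ takes values in $\mcU$ and
\[
\int_{O_i}\dist(z_i+w_i,K)\,dx\le(d(z_i)+\eps)|O_i| .
\]
We have $|O_i|<\mu_i+\eps$ and $|Q\setminus(O_1\cup O_2)|<2\eps$. Testing with $w+w_1+w_2$ gives
\[
d(z)\le\sum_{i=1}^2(d(z_i)+\eps)(\mu_i+\eps)+2C_0\eps .
\]
Let $\eps\to0$.
\end{proof}

\begin{Lemma}\label{Lem:zero}
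In both cases of Proposition \ref{Prop:ci}, $d\equiv0$ on $\mcU$.
\end{Lemma}

\begin{proof}
(a) Let $K=\{v_i\}$, $z\in\mcU$ and $0<t<1$. The points $z_i=z+t(v_i-z)$ lie in $\mcU$, their differences lie in $\Lambda$, and $z\in\conv\{z_i\}\subset\mcU$. Consider a convex combination of the $z_i$ with at least two nonzero weights. Shifting weight between two of these points, in either direction, shows that it lies on a wave segment whose endpoints are combinations with fewer nonzero weights. By Lemma \ref{Lem:convex} and induction,
\[
d(z)\le\max_id(z_i)\le(1-t)\operatorname{diam}K .
\]
Let $t\to1$.

(b) Suppose that $z=Z+t(c-Z)$ lies on an arm from $c\in\mcU$. For $0<t'<t$, the wave segment $[Z+t'(c-Z),c]$ lies in $\mcU$ and contains $z$. At its first endpoint $d\le t'|c-Z|$, because $Z\in K$. By Lemma \ref{Lem:convex}, letting $t'\to0$,
\begin{equation}\label{eq:arm}
d(z)\le d(c).
\end{equation}
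If $z\in T(p,\e)$ with $p\in J$, then Lemma \ref{Lem:triangle} and \eqref{eq:arm} give
\[
d(z)\le d(c_1)\le d(c_0)\le|c_0-Z_0(p)|,
\]
so $d(z)=0$. Next let $z\in\mcC$. In Lemma \ref{Lem:core} the points $z_1,z_2,z_3$ belong to $\mcU$, hence so do the two wave segments. Applying Lemma \ref{Lem:convex} twice gives $d(z)=0$. Finally, if $d$ vanishes on $\mcU_i$, then it vanishes on $\mcU_{i+1}$ by Lemma \ref{Lem:convex} and \eqref{eq:arm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:ci}]
We use the Baire category argument of \cite{Kirchheim,dLSz1}. Let $X_0$ be the set of fields $\bar z+w$ on $D$ with values in $\mcU$, where $w\in C_c^\infty(D;\mcZ_l)$ is divergence-free. Let $X$ be the closure of $X_0$ in the weak topology of $L^2(D)$. Since $\mcU$ is bounded, $X$ is compact and metrizable. Each element of $X$, extended by $\bar z$ outside $D$, is bounded and divergence-free in $\R^n$. The set $X$ is infinite, because $\bar z+tw\in X_0$ for any divergence-free $w\in C_c^\infty(D;\mcZ_l)$ and all small $t$.

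We claim that for each $y\in X_0$ there are $y_N\in X_0$ with
\begin{equation}\label{eq:approx}
y_N\rightharpoonup y,\qquad\int_D\dist(y_N,K)\,dx\to0 .
\end{equation}
For $x\in D$, Lemma \ref{Lem:zero} provides a divergence-free $w_x\in C_c^\infty(Q;\mcZ_l)$ with $y(x)+w_x(Q)\subset\mcU$ and $\int_Q\dist(y(x)+w_x,K)<1/N$. The set $w_x(Q)$ is compact and $y$ is continuous. So all sufficiently small closed cubes centred at $x$ lie in $D$, have diameter less than $1/N$, and consist of points $x'$ with
\[
y(x')+w_x(Q)\subset\mcU,\qquad|y(x')-y(x)|<1/N .
\]
By Vitali's theorem, finitely many disjoint cubes of this kind cover $D$ up to measure $1/N$. Define $y_N$ by adding to $y$, in each of them, the rescaled field $w_x$ belonging to its centre. Then $y_N\in X_0$ and $\int_D\dist(y_N,K)\le(2|D|+C_0)/N$. Compactly supported divergence-free fields have mean zero. Thus $y_N-y$ is uniformly bounded and has mean zero on each cube, so it tends weakly to zero. This proves \eqref{eq:approx}.

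The inclusion of $X$ into $L^2(D)$ with the norm topology is a pointwise limit of continuous maps, namely mollifications. Its points of continuity are therefore dense in $X$, and there are infinitely many of them. Let $z$ be one. By \eqref{eq:approx} and a diagonal choice, there are $y_N\in X_0$ with $y_N\rightharpoonup z$ and $\int_D\dist(y_N,K)\to0$. The convergence is strong by the choice of $z$, so $z\in K$ a.e. in $D$.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

Suppose that $U$ is a bounded weak solution of \eqref{eq:Euler} in $\R^n$, with $\rho$ and $p$ bounded below and $\nabla\cdot\mb g=0$. Suppose also that $U$ tends uniformly to $U_\infty$ at infinity and equals $(\rho_\infty,0,p_\infty)$ in some ball. The system is invariant under translations and dilations, so we may assume that this ball contains $\mcO$. Then $U|_\Omega$ is an admissible flow past $\mcO$. Indeed, $\m$, $\mb f$ and $\mb g$ vanish on $\mcO$, and for $\phi$ tangent to $\partial\mcO$,
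\[
\int_\Omega\bS:\nabla\phi\,dx=-p_\infty\int_{\mcO}\nabla\cdot\phi\,dx=0 .
\]
For Theorems \ref{Thm:plane} and \ref{Thm:space} it is thus enough to construct infinitely many such solutions, all at rest in the same ball.

\subsection{Construction of plane flows}

\begin{proof}[Proof of Theorem \ref{Thm:plane}]
Choose the interval $J$ of Section \ref{subsec:plane} so short that $|p-p_\infty|<\eps$ and $|q(p)-q_\infty|<\eps$ on $\bar J$. Write $(x,y)$ for points of $\R^2$. For a small $\delta>0$ let
\[
\ell(x)=\delta\exp\Big(-\frac1{1-x^2}\Big)\ \text{ for }|x|<1,\qquad\ell(x)=0\ \text{ for }|x|\ge1,
\]
and consider the lens $L=\{|y|<\ell(x)\}$. The constants $C$ below do not depend on $\delta$.

\medskip
\emph{Step 1. The flow outside the lens.} This step is classical; we include it because we need bounds that are uniform in $\delta$. Since $q'=-1/j$, we have $j'(p_\infty)=(M_\infty^2-1)/q_\infty\ne0$. Hence for $\xi$ near $j_\infty\e_2$, where $j_\infty=\rho_\infty q_\infty$, there is a unique $p(\xi)$ near $p_\infty$ with $j(p(\xi))=|\xi|$, and it depends smoothly on $\xi$. Put $\mb a(\xi)=\xi/\varrho(p(\xi))$. Its differential at $j_\infty\e_2$ is
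\[
\mb A_0=\rho_\infty^{-1}\operatorname{diag}\big(1,(1-M_\infty^2)^{-1}\big),
\]
which is positive definite because $M_\infty<1$. We look for a stream function $\psi$ with
\begin{equation}\label{eq:psi}
\nabla\cdot\mb a(\nabla\psi)=0\ \text{ in }\{y>\ell(x)\},\qquad\psi=0\ \text{ on }\{y=\ell(x)\}.
\end{equation}

Fix $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$. For small $\delta$, the map $\mathcal X(x,Y)=(x,Y+\ell(x)\zeta(Y))$ is a diffeomorphism from $\R^2_+=\{Y>0\}$ onto $\{y>\ell(x)\}$. Its differential is $\mb E=\I+\e_2\otimes\mb b$, where $\mb b=\nabla(\ell\zeta)$ and $\|\mb b\|_{H^4}\le C\delta$. With $\psi\circ\mathcal X=j_\infty Y+v$, problem \eqref{eq:psi} becomes
\begin{equation}\label{eq:v}
\nabla\cdot(\mb A_0\nabla v)=-\nabla\cdot\mb G(\nabla v,\mb b)\ \text{ in }\R^2_+,\qquad v|_{Y=0}=0,
\end{equation}
where
\[
\mb G(\xi,\mb b)=(\det\mb E)\,\mb E^{-1}\mb a\big(\mb E^{-T}(j_\infty\e_2+\xi)\big)-\mb a(j_\infty\e_2)-\mb A_0\xi .
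\]
The function $\mb G$ is smooth near the origin, with $\mb G(0,0)=0$ and $\partial_\xi\mb G(0,0)=0$.

For $\mb F\in H^4(\R^2_+)$, the linear problem $\nabla\cdot(\mb A_0\nabla v)=-\nabla\cdot\mb F$, $v|_{Y=0}=0$, has a unique solution with $\nabla v\in L^2$, and $\|\nabla v\|_{H^4}\le C\|\mb F\|_{H^4}$. This follows from the Lax--Milgram lemma and its tangential derivatives, the normal derivatives being recovered from the equation. Since $H^4(\R^2_+)$ is an algebra, on the ball $\|\nabla v\|_{H^4}\le r$, with $r$ and $\delta$ small, the map $\nabla v\mapsto\mb G(\nabla v,\mb b)$ has $H^4$ norm at most $C(r^2+\delta)$ and Lipschitz constant at most $C(r+\delta)$. The contraction principle gives a solution of \eqref{eq:v} with $\|\nabla v\|_{H^4}\le C\delta$, unique in a small ball. By uniqueness it is even in $x$. By Sobolev embedding, $\|\nabla v\|_{C^2}\le C\delta$ and $\nabla v\to0$ uniformly at infinity.

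Extend $\psi$ to $\R^2\setminus L$ as an odd function of $y$, and set
\[
\m=(\partial_y\psi,-\partial_x\psi),\qquad p=p(\nabla\psi),\qquad\rho=\varrho(p),\qquad\bu=\m/\rho .
\]
The gradient of $\psi$ is Lipschitz across the axis outside $\bar L$, so $\psi$ is a weak solution of the elliptic equation there. By interior regularity it is smooth in $\R^2\setminus\bar L$. By construction $\nabla\cdot\m=0$, $\operatorname{curl}\bu=0$ and $|\bu|^2/2+h(p)=B$. Therefore $\bu\cdot\nabla\bu=-\nabla p/\rho$, and the field $z_{\rm out}=(\m,\rho\bu\otimes\bu+p\I)$ is divergence-free. For small $\delta$ it takes values in $K$. The flow tends uniformly to $U_\infty$ at infinity.

The pressure $P(x)=p(x,\pm\ell(x))$ on the two sides of the lens is an even $C^2$ function with $\|P-p_\infty\|_{C^1}\le C\delta$. As $\psi=0$ on $\partial L$,
\begin{equation}\label{eq:traction}
z_{\rm out}\nu=(0,P\nu)\quad\text{on }\partial L,
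\end{equation}
where $\nu$ is the normal.

\medskip
\emph{Step 2. A stress field inside the lens.} For $|x|<1$ define
\[
A(x)=\frac1{\ell(x)}\int_{-1}^xP\ell'\,dt,\qquad
H=P-\ell\ell'A'-\tfrac12\ell^2A'' .
\]
Since $P\ell'$ is odd, $A$ is even. Since $\ell'\ge0$ on $(-1,0]$, $A(x)$ is an average of values of $P$ there. Hence $|A-p_\infty|\le C\delta$ on $(-1,1)$. Differentiating $(\ell A)'=P\ell'$ gives
\[
\ell A'=(P-A)\ell',\qquad
\ell^2A''=\ell\ell'P'+(P-A)\big(\ell\ell''-2(\ell')^2\big).
\]
Both expressions are bounded by $C\delta$. It follows that
\[
\bS^0=\begin{pmatrix}A&-yA'\\-yA'&H+\frac12y^2A''\end{pmatrix}
\quad\text{satisfies}\quad|\bS^0-p_\infty\I|\le C\delta\ \text{ in }L .
\]
This field is $C^1$ and divergence-free in $L$. On $y=\ell(x)$,
\[
\bS^0\binom{-\ell'}{1}=\binom{-(\ell A)'}{\ell\ell'A'+H+\frac12\ell^2A''}=P\binom{-\ell'}{1},
\]
and by symmetry $\bS^0\nu=P\nu$ on $y=-\ell(x)$ as well.

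Next we make the stress equal to $p_\infty\I$ near the origin. Take $r>0$ such that the closure of the disc $B_{2r}$ lies in $L$. In this disc the symmetric divergence-free field $\bS^0-p_\infty\I$ has an Airy stress function $\Psi\in C^3$:
\[
\bS^0-p_\infty\I=\operatorname{cof}\nabla^2\Psi,\qquad\Psi(0)=0,\quad\nabla\Psi(0)=0 .
\]
Then $|\nabla^2\Psi|\le C\delta$, $|\nabla\Psi|\le C\delta r$ and $|\Psi|\le C\delta r^2$ in $B_{2r}$. Let $\chi\in C_c^\infty(B_2)$ equal one on $B_1$, and put
\[
\bar\bS=\bS^0-\operatorname{cof}\nabla^2\big(\chi(\cdot/r)\Psi\big).
\]
This field is divergence-free in $L$, equals $\bS^0$ near $\partial L$, equals $p_\infty\I$ in $B_r$, and satisfies $|\bar\bS-p_\infty\I|\le C\delta$. We now fix $\delta$ so small that $p_-\I<\bar\bS<p_+\I$ in $L$.

\medskip
\emph{Step 3. Conclusion.} Let $\bar z=z_{\rm out}$ outside $L$ and $\bar z=(0,\bar\bS)$ in $L$. The field $\bar z$ is bounded, and by \eqref{eq:traction} and Step 2 its normal component is continuous across $\partial L$ away from the two tips. It is therefore divergence-free in $\R^2\setminus\{(\pm1,0)\}$. A cutoff at scale $\eta$ around the tips produces an error $O(\eta)$, so $\nabla\cdot\bar z=0$ in $\R^2$.

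In $D=L\setminus\bar B_r$ the field $\bar z$ is continuous with values in $\mcC\subset\mcU$. Outside $D$ it takes values in $K$ almost everywhere. Proposition \ref{Prop:ci}(b) gives infinitely many divergence-free fields $z\in L^\infty(\R^2;K)$ which equal $\bar z$ outside $D$. By Lemma \ref{Lem:reconstruct}, they define distinct solutions of \eqref{eq:Euler} with properties (1) and (2) of the theorem. Each equals $(\rho_\infty,0,p_\infty)$ in $B_r$ and coincides with the flow of Step 1 outside $L$, which gives (3). The observation at the beginning of this section completes the proof.
\end{proof}

\subsection{Construction of finite-state flows}

\begin{proof}[Proof of Theorem \ref{Thm:space}]
Let $z_\infty=z(\rho_\infty,q_\infty\e_1,p_\infty)$ and $z_0=z(\rho_\infty,0,p_\infty)$. By Lemma \ref{Lem:hull}, $z_\infty-z_0\in\Lambda$. Fix $p\in(0,p_\infty)$. The stresses of both states are greater than $p\I$, so both points lie in $\intco K_p$. The same is true of $z_1=z_\infty+\eta(z_\infty-z_0)$ for small $\eta>0$.

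As in \cite[Lemma 2]{LXX}, there is a finite set $K\subset K_p$ with $z_0,z_1\in\mcU:=\intco K$. Indeed, each of the two points is interior to a simplex contained in $\conv K_p$, and each vertex of the simplex is a convex combination of finitely many points of $K_p$.

The wave segment $[z_0,z_1]$ lies in $\mcU$, and $z_\infty$ is a point of its relative interior. Lemma \ref{Lem:wave} gives a divergence-free $w\in C_c^\infty(Q;\mcZ_3)$ such that $\bar z=z_\infty+w$ takes values in $\mcU$ and equals $z_0$ on some closed ball $\bar B\subset Q$. Apply Proposition \ref{Prop:ci}(a) with $D=Q\setminus\bar B$. We obtain infinitely many divergence-free fields which equal $z_\infty$ outside $Q$, equal $z_0$ in $B$, and take values in $K$ a.e. in $D$. Choose for each point of $K$ a state $(\rho,\bu,p)$ having those fluxes. The resulting functions $U$ take finitely many values and solve \eqref{eq:Euler} with $\nabla\cdot\mb g=0$. They equal $U_\infty$ outside $Q$ and $(\rho_\infty,0,p_\infty)$ in $B$, as required.

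Now let $M_\infty<1$. We repeat the argument in $\mcZ_2$, with $z'$ and $K_p'$ in place of $z$ and $K_p$. By Lemma \ref{Lem:hull}, the state at rest lies in $\intco K_p'$ for every $p<p_\infty$. So does the free stream, provided that in addition
\[
p_\infty-p>\rho_\infty^2q_\infty^2\Big(\frac1{\varrho(p)}-\frac1{\rho_\infty}\Big).
\]
As $p\uparrow p_\infty$, the right-hand side is $(M_\infty^2+o(1))(p_\infty-p)$, so this holds for $p$ close to $p_\infty$. All the states now used have entropy $s_\infty$. Hence $\mb g=s_\infty\m$ is divergence-free as well.
\end{proof}

\subsection{Rigidity for sonic and supersonic streams}

\begin{proof}[Proof of Theorem \ref{Thm:rigid}]
Let $\m_\infty$ and $\bS_\infty$ be the fluxes of the free stream. The fields $\m-\m_\infty$ and $\bS-\bS_\infty$ are divergence-free and compactly supported, so all their components have integral zero. Put $\vartheta=(M_\infty^2-1)/(n-1)\ge0$ and
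\[
W=S_{11}-2q_\infty m_1+\vartheta\sum_{i=2}^nS_{ii}
=\rho(u_1-q_\infty)^2+\vartheta\rho\sum_{i=2}^nu_i^2+M_\infty^2(p-c_\infty^2\rho).
\]
If $W_\infty$ denotes the value of $W$ at $U_\infty$, then $\int(W-W_\infty)\,dx=0$. On the other hand, $s\ge s_\infty$ and strict convexity give
\[
p\ge p_\infty(\rho/\rho_\infty)^\gamma\ge p_\infty+c_\infty^2(\rho-\rho_\infty),
\]
with equality throughout only if $(\rho,p)=(\rho_\infty,p_\infty)$. Thus $W\ge W_\infty$. It follows that $\rho=\rho_\infty$, $p=p_\infty$ and $u_1=q_\infty$ a.e. For $i\ge2$ we then have $\int\rho u_i^2\,dx=\int(\bS-\bS_\infty)_{ii}\,dx=0$, so $u_i=0$ a.e.
\end{proof}

\end{document}
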